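# Dynamical η-Condensation at Controllable Momentum in the One-Dimensional Fermi-Hubbard Model for Any Interaction Strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** A band insulator released into an empty lattice melts by emitting doubly occupied sites, or doublons. Simulations of the strongly interacting Hubbard chain suggest that these become phase coherent, but leave the nature of the coherence undecided. We analyse this quench rigorously in the full Hubbard model, for every interaction $U\neq0$ and arbitrarily long times $\tau$. The number of unpaired fermions stays bounded. The number $N$ of transferred pairs and the largest natural-orbital occupation both grow as $\sqrt\tau$, up to powers of $\ln\tau$. The occupation is therefore linear in $N$ up to logarithms, which excludes every quasicondensate power law. The spatially summed pair correlations do not decay over almost the whole melt. Finally, we prove that rapid periodic driving can place the condensate at any momentum in the Brillouin zone.

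## I. Introduction

Interacting quantum systems can develop order far from equilibrium that they lack in any thermal state. Cold atoms in optical lattices are well suited to studying this, since sharply defined initial states can be prepared and then followed in real time.

A striking example is dynamical quasicondensation. When a domain of hard-core bosons expands, the largest occupation of a single orbital grows as $\lambda_0\sim N^{1/2}$, where $N$ counts the particles in the melt [1]. The effect has been observed [2], and is now understood analytically for these effectively free particles [3].

Cook and Clark [4] asked whether doublons in the Hubbard model behave similarly. Working at strong coupling, they found numerical signatures of quasicondensation at the momentum of Yang's η-pairs [5], and showed that periodic driving shifts this momentum. Their data could not distinguish a law $\lambda_0\sim N^p$ with $p<1$ from genuine condensation.

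Related work has mostly concerned the XXZ chain that describes doublons at large $U$. For anisotropy $|\Delta|<1$, hydrodynamics predicts a Luttinger liquid in the melt [6]. At the isotropic point, which corresponds to the undriven Hubbard model, simulations suggested a spreading exponent of $3/5$ [7], the value adopted in Ref. [4]. Further simulations and classical Landau-Lifshitz theory favour diffusion with logarithmic corrections [8,9]. At finite $U$ the expansion has been simulated over short times [10]. We know of no earlier rigorous result on its pair coherence.

In this work we show that $p=1$ in the Hubbard chain itself, with no strong-coupling approximation. Two consequences of integrability are combined.

The first is a Lax operator with a large auxiliary spin. It has the factorized form found by Shastry [11] and extended by Popkov and Prosen [12], and we expect it to be equivalent to the known bound-state R-matrices [13]. Our contribution is to choose its parameters so that it increases norms, and to deduce from this a bound on disorder at every length scale. The strategy parallels the low-regularity conservation laws of classical integrable equations [14].

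The second is the Yangian generator of Uglov and Korepin [15]. Its conservation fails by a boundary term, which we exploit in the spirit of Prosen [16] to obtain a sum rule.

Section II defines the problem and states the results. Section III derives them, Sec. IV adds the drive, and Sec. V concludes. The appendices contain the Lax construction, the bound it implies, and some commutator identities.

## II. Model and setup

We take the infinite chain with unit hopping and a Peierls phase $\varphi$,

$$H=-\sum_{x,\sigma}\left(e^{i\varphi}c^\dagger_{x\sigma}c_{x+1,\sigma}+\text{h.c.}\right)-\frac U2\sum_x s_x .\tag{1}$$

Here $s_x$ projects onto single occupancy, so the last term is the usual interaction up to a multiple of the particle number. In the initial state $\psi_0$, the sites $x\le0$ are doubly occupied and the rest are empty. We work in the Hilbert space spanned by configurations that differ from $\psi_0$ on finitely many sites. Brackets denote expectations in $\psi=\psi(\tau)=e^{-iH\tau}\psi_0$.

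With $d_x=c_{x\downarrow}c_{x\uparrow}$, the doublon one-particle density matrix is $\langle d_x^\dagger d_y\rangle$, and $\lambda_0$ is the top of its spectrum. We also define

$$N=\tfrac12\sum_{x\ge1}\langle n_x\rangle,\qquad q_c=\pi-2\varphi,\qquad G_r=e^{-iq_cr}\sum_x\langle d^\dagger_xd_{x+r}\rangle .$$

Throughout, $L=\ln\tau$. The symbols $\lesssim$ and $O(\cdot)$ hide constants depending only on $U$, and $\gamma$ denotes a small positive constant of the same kind.

**Main result.** *Let $U\ne0$. At all times*

$$\Big\langle \exp\Big(\gamma\sum_xs_x\Big)\Big\rangle\lesssim1 .\tag{2}$$

*For all sufficiently large $\tau$,*

$$\frac{\sqrt\tau}{L^6}\lesssim\lambda_0\le4N+2\lesssim\sqrt\tau\,L .\tag{3}$$

*The lower bound is attained by a wave packet of width $O(\sqrt\tau L^5)$ whose momentum obeys $|q-q_c|\lesssim L^5/\sqrt\tau$. Moreover, $\operatorname{Re}G_1\gtrsim\sqrt\tau/L^6$, and as $\tau\to\infty$*

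$$G_r/G_1\to1\quad\text{uniformly for }1\le r\le\sqrt\tau/L^{14}.\tag{4}$$

In particular, $\lambda_0\gtrsim N/\ln^7N$.

For the derivation we substitute $c_{x\sigma}\to e^{i(\pi/2-\varphi)x}c_{x\sigma}$. This gives

$$H=\sum_xk_{x,x+1}-\frac U2\sum_xs_x,\qquad k_{xy}=-i\sum_\sigma\left(c^\dagger_{x\sigma}c_{y\sigma}-c^\dagger_{y\sigma}c_{x\sigma}\right).$$

The pseudospin $\boldsymbol\eta_x$ has components $\eta^-_x=c_{x\downarrow}c_{x\uparrow}$ and $\eta^z_x=(n_x-1)/2$, and the original doublon operator is $e^{iq_cx}\eta_x^-$. From now on we measure momenta from $q_c$. We write $\rho_{xy}=\langle\eta^+_x\eta^-_y\rangle$ and $\boldsymbol\eta[g]=\sum_xg(x)\boldsymbol\eta_x$.

The hopping generates a real rotation of two orbitals:

$$i[k_{xy},c_{x\sigma}]=-c_{y\sigma},\qquad i[k_{xy},c_{y\sigma}]=c_{x\sigma}.\tag{5}$$

It therefore commutes with $\boldsymbol\eta_x+\boldsymbol\eta_y$. It also annihilates the η-triplet of the two sites, whose projector we call $P_{xy}$.

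Let $e_x=n_x$ for $x\ge1$ and $e_x=2-n_x$ for $x\le0$. The full and empty lattices are stationary, so the Lieb-Robinson bound [17] provides a velocity $v$ such that

$$\langle e_x\rangle\lesssim e^{v\tau-|x|}.\tag{6}$$

This is the only external result we use. For $x\neq y$, Cauchy-Schwarz gives $|\rho_{xy}|^2\le\min(\langle e_x\rangle,\langle e_y\rangle)$. It gives $|\rho_{xy}|^2\le\langle e_x\rangle\langle e_y\rangle$ when both sites lie on the same side of the wall.

## III. Quenched Hubbard model

### A. Doublon stability

Let $Q_{x,r}$ project onto states in which the sites $x,x+r,x+2r$ do not have total η-spin $3/2$. It detects both unpaired fermions and misaligned pseudospins. Sort the sites into four classes according to $\lfloor x/r\rfloor \bmod 4$, so that triples in one class are disjoint. Let $\mathcal Q_r$ be the sum of $Q_{x,r}$ over any one class.

Our central estimate, proved in Appendices A and B, is

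$$\left\langle e^{\gamma\mathcal Q_r/r}\right\rangle\lesssim r\qquad\text{for all }r\ge1,\ \tau\ge0.\tag{7}$$

Since $s_x$ commutes with $Q_{x,1}$ and is bounded by it, Hölder's inequality over the four classes gives Eq. (2). Markov's inequality gives $\|\mathcal Q_r\psi\|\lesssim r\ln2r$.

Now let $O_x$ be uniformly bounded, fermion-even operators on these triples, with $O_x=Q_{x,r}O_xQ_{x,r}$. Within a class they commute with all the projectors. In each joint eigenspace of the projectors, their sum has norm $O(\mathcal Q_r)$. Hence

$$\Big\|\sum_xO_x\psi\Big\|\lesssim r\ln 2r .\tag{8}$$

### B. Doublon domain melting

The pseudospin obeys $i[H,\boldsymbol\eta_x]=\mathbf j_{x-1}-\mathbf j_x$, with current $\mathbf j_x=-i[k_{x,x+1},\boldsymbol\eta_x]$. For an interval $I$ of $w$ sites, define

$$\mathbf j(I)=\sum_{x\in I}\mathbf j_x,\qquad \boldsymbol\chi_{xy}=\boldsymbol\eta_x\times\boldsymbol\eta_y,\qquad \boldsymbol\chi_r(I)=\frac1r\sum_{x\in I}\boldsymbol\chi_{x,x+r}.$$

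Appendix C establishes the operator identity

$$\mathbf j(I)=-\frac4U\boldsymbol\chi_1(I)-\frac iU[H,\mathbf m(I)]+\sum_{x\in I}\mathbf O_x+O(1).\tag{9}$$

Here $\|\mathbf m(I)\|\lesssim w$, and the $\mathbf O_x$ satisfy the hypothesis of Eq. (8) with $r=1$. The first term is the superexchange current, which we now bound scale by scale.

For two pseudospins,

$$\boldsymbol\chi_{xy}P_{xy}=\tfrac i2(\boldsymbol\eta_x-\boldsymbol\eta_y)P_{xy}.\tag{10}$$

The Hermitian combination $\boldsymbol\chi_{x,x+r}+\boldsymbol\chi_{x+r,x+2r}-\boldsymbol\chi_{x,x+2r}$ therefore annihilates η-spin $3/2$, and Eq. (8) applies to it. Its sum over $I$, divided by $2r$, equals $\boldsymbol\chi_r(I)-\boldsymbol\chi_{2r}(I)$ up to end terms of norm $O(1)$. Thus

$$\|(\boldsymbol\chi_r(I)-\boldsymbol\chi_{2r}(I))\psi\|\lesssim\ln2r .$$

We sum over $r=1,2,4,\dots$ until $r\ge w$, where $\|\boldsymbol\chi_r(I)\|\lesssim1$. The commutator in Eq. (9) is a total time derivative, so each component of the current obeys

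$$\Big\|\int_0^\tau e^{iH\tau'}\mathbf j(I)\,\psi(\tau')\,d\tau'\Big\|\lesssim w+\tau\ln^22w .\tag{11}$$

This has two consequences.

First, the moment $\mathcal M=\sum_x|x-\frac12|e_x$ satisfies $d\langle\mathcal M\rangle/d\tau=2\sum_x\langle j^z_x\rangle$. By Eq. (6), only $|x|\le2v\tau$ matters, so

$$\langle\mathcal M\rangle\lesssim\tau L^2 .\tag{12}$$

A configuration with $n$ fermions at $x\geq1$ has $\mathcal M\ge n^2/4$ by the Pauli principle. Hence $N\le\langle\mathcal M\rangle^{1/2}\lesssim\sqrt\tau L$.

To bound $\lambda_0$ from above, split a normalized orbital $g$ into its right and left parts. Then $\|\eta^-[g_R]\psi\|^2\le N$. Commuting $\eta^+$ past $\eta^-$ gives $\|\eta^-[g_L]\psi\|^2\le N+1$. Therefore $\lambda_0\le4N+2$, and the upper bounds in Eq. (3) are proved.

Second, long-wavelength modes are frozen. Call a function a ramp of width $w$ if it rises linearly from 0 to 1 over $w$ sites. Let $g$ be a finitely supported combination of $O(1)$ ramps with bounded coefficients and widths of order $w\lesssim\tau$. The continuity equation and Eq. (11) give

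$$\|\eta^\pm[g]\psi\|\le\|\eta^\pm[g]\psi_0\|+O(1+\tau L^2/w).\tag{13}$$

### C. Signatures of condensation

Coherence is forced by the following exact sum rule, derived in Appendix C:

$$\sum_{x<y}\operatorname{Im}\rho_{xy}=\frac{2\tau}U-\frac1U\sum_x\langle j^z_x\rangle .\tag{14}$$

Since $j_x^z$ changes the parity of site $x$, we have $|\langle j^z_x\rangle|\lesssim\langle s_x\rangle^{1/2}$. By Eqs. (2) and (6), the last term is $O(\sqrt\tau)$.

We first show that the sum rule cannot be saturated by a dilute cloud far from the wall. For real $g$ and $h$, introduce the symmetric form

$$Y(g,h)=\tfrac12\sum_{x,y}\operatorname{sgn}(y-x)\,g(x)h(y)\operatorname{Im}\rho_{xy},$$

so that $Y(1,1)=2\tau/U+O(\sqrt\tau)$. With a large constant $A$, set

$$\delta=\frac1{AL^2},\qquad R=A^2\sqrt\tau L^5,\qquad x_\alpha=\lceil R(1+\delta)^\alpha\rceil\quad(\alpha\ge-1).$$

Let $\Phi_\alpha$ equal 1 for $|x|\le x_\alpha$, vanish for $|x|\ge x_{\alpha+1}$, and be linear in between. We stop at the first $\alpha$ with $x_\alpha\ge2v\tau$. There $Y(\Phi_\alpha,\Phi_\alpha)=Y(1,1)+o(1)$ by Eq. (6).

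The increment of $Y(\Phi_\alpha,\Phi_\alpha)$ between successive cutoffs is $Y(\Phi_\alpha-\Phi_{\alpha-1},h)$, where $h=\Phi_\alpha+\Phi_{\alpha-1}$. Let $g$ be the part of $\Phi_\alpha-\Phi_{\alpha-1}$ on $x>0$, which is supported in $(x_{\alpha-1},x_{\alpha+1})$. Write $h=h_1+h_2$, with $h_2=(h-2\Phi_{\alpha-2})\mathbb 1_{x>0}$.

The support of $h_1$ lies entirely to the left of that of $g$, so the sign in $Y(g,h_1)$ is constant. Also $\eta^-[g]\psi_0=0$ and $\|\eta^-[h_1]\psi_0\|\lesssim\sqrt{x_\alpha}$. Equation (13) then gives

$$|Y(g,h_1)|\le\|\eta^-[g]\psi\|\,\|\eta^-[h_1]\psi\|\lesssim a_\alpha(a_\alpha+\sqrt{x_\alpha}),\qquad a_\alpha=\frac{\tau L^2}{\delta x_\alpha}.$$

Both $g$ and $h_2$ are supported in $(x_{\alpha-2},x_{\alpha+1})$, which has $O(\delta x_\alpha)$ sites. Hence

$$|Y(g,h_2)|\lesssim\delta\sum_{x_{\alpha-2}<x<x_{\alpha+1}}x\,\langle e_x\rangle .$$

The part on $x<0$ is treated identically, with $\eta^+$ in place of $\eta^-$. Summing over $\alpha\geq1$ and using Eq. (12),

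$$|Y(1,1)-Y(\Phi_0,\Phi_0)|\lesssim\frac{\tau^2L^4}{\delta^3R^2}+\frac{\tau L^2}{\delta^2\sqrt R}+\delta\tau L^2\lesssim\frac\tau A+o(\tau).$$

We fix $A$ large enough that $|Y(\Phi_0,\Phi_0)|\ge\tau/|U|$ at large $\tau$.

We now pass to momentum space. Choose an even integer $W$ with $2x_1<W\lesssim R$, and let $q$ run over the odd multiples of $\pi/W$ in $(-\pi,\pi)$. Define

$$n_q=W^{-1}\big\|\eta^-[\Phi_0e^{-iqx}]\psi\big\|^2 .$$

This is at most the occupation of the normalized wave packet $\Phi_0e^{iqx}$, so $n_q\le\lambda_0$. Furthermore, $\sum_qn_q\le W$.

The identity $\operatorname{sgn}r=W^{-1}\sum_q\cot(q/2)\sin qr$, valid for $|r|<W$, gives

$$\sum_q\cot(q/2)\,n_q=2Y(\Phi_0,\Phi_0).$$

Momenta with $|q|>q_1=2|U|W/\tau$ contribute at most $\tau/|U|$. For the remaining momenta, $\sum|\cot(q/2)|\lesssim W\ln(q_1W)\lesssim W\ln L$. Consequently

$$\max_{|q|\le q_1}n_q\gtrsim\frac{\tau}{W\ln L}\gtrsim\frac{\sqrt\tau}{L^5\ln L}.\tag{15}$$

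This proves the lower bound in Eq. (3) and the statement about the wave packet.

Since $n_q\geq0$, the maximum can be restricted to momenta with the sign of $U$. This asymmetry is consistent with the observation in Ref. [4] that the peak sits slightly off the zone edge.

### D. Further signatures of condensation

To prove Eq. (4), write $G_r-G_1=\sum_x\langle T_x\rangle$ for $r\ge2$, where $T_x=\eta^+_x(\eta^-_{x+r}-\eta^-_{x+1})$. With $P=P_{x+1,x+r}$, we have $PT_xP=0$. In addition, $T_x$ and $T_x^\dagger$ vanish when their three sites are all full or all empty. If $\Gamma_x$ projects onto the complement of those two states, then

$$|\langle T_x\rangle|\lesssim\langle1-P\rangle^{1/2}\langle\Gamma_x\rangle^{1/2}.$$

Now $\sum_x\langle\Gamma_x\rangle\lesssim N+r$, and Eq. (7) gives $\sum_x\langle1-P\rangle\lesssim r\ln2r$. Therefore

$$|G_r-G_1|\lesssim\sqrt r\,\tau^{1/4}L\qquad(r\le\sqrt\tau).\tag{16}$$

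It remains to bound $G_1$ from below. Let $\ell=\lceil\tau^{1/4}\rceil$, and let $\bar\eta_x$ be the average of $\eta^-_y$ over $x\le y<x+\ell$. Take the momentum $q$ that attains Eq. (15).

Replacing $\eta^-_x$ by $\bar\eta_x$ in $\eta^-[\Phi_0e^{-iqx}]$ changes that operator by $O(\ell(1+q_1W))$. This is negligible compared with $\sqrt{Wn_q}$. Cauchy-Schwarz then gives

$$n_q\lesssim\sum_{|x|<W}\|\bar\eta_x\psi\|^2 .$$

Let $b_x$ be the part of $\|\bar\eta_x\psi\|^2$ coming from distinct sites. The remaining part is at most $1/\ell$. Positivity of $\bar\eta_x^\dagger\bar\eta_x$ on the right, and of $\bar\eta_x\bar\eta_x^\dagger$ on the left, gives $\sum_{|x|\ge W}b_x\ge-4N/\ell$.

By Eq. (16), $\sum_xb_x=(1-1/\ell)\operatorname{Re}G_1+O(\tau^{3/8}L)$. It follows that $\operatorname{Re}G_1\gtrsim n_q$. Equations (15) and (16) now imply Eq. (4), which completes the proof of the main result.

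## IV. Driven Hubbard model

### A. Driven case

Start from real hopping and apply a uniform force $\dot\phi(\tau)$. Here $\phi$ is a fixed $2\pi$-periodic function of $\Omega\tau$ with $\phi(0)=0$. In the co-moving frame the Hamiltonian $H(\tau)$ is Eq. (1) with $\varphi$ replaced by $\phi(\tau)$. This frame coincides with the laboratory frame at multiples of the period.

Write the period average of $e^{i\phi}$ as $\bar te^{i\varphi}$, and assume $\bar t>0$. The main result applies to the averaged Hamiltonian $\bar H$, with interaction $U/\bar t$ and rescaled time. Constants may now also depend on the drive profile.

To control finite frequency we use the usual kick operator $\mathcal K(\tau)=\int_0^\tau(H(\tau')-\bar H)\,d\tau'$. It is a sum of hopping terms of size $O(1/\Omega)$, and it vanishes at stroboscopic times. If $\mathcal U$ is the driven propagator and $\psi=e^{-i\bar H\tau}\psi_0$, then

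$$\frac d{d\tau}\left[\mathcal U^\dagger(1-i\mathcal K)\psi\right]=\mathcal U^\dagger\left(H(\tau)\mathcal K-\mathcal K\bar H\right)\psi .$$

Every local term annihilates the full and empty states. By Eq. (6), the right side therefore has norm $O((1+\tau)^2/\Omega)$. At stroboscopic times, $\|\mathcal U\psi_0-\psi\|\lesssim(1+\tau)^3/\Omega$.

The annihilation operator of the normalized wave packet has norm $O(\sqrt W)$. Hence, at all sufficiently large stroboscopic times $\tau\le\Omega^{1/4}$, the driven chain has a mode with

$$\text{occupation}\gtrsim\sqrt\tau/L^6,\qquad |q-(\pi-2\varphi)|\lesssim L^5/\sqrt\tau .$$

### B. Cold-atom implementation

A uniform periodic force is produced by shaking the lattice along its axis. For $\phi=\nu(1-\cos\Omega\tau)$, one finds $\bar t=\mathcal J_0(\nu)$ and $\varphi=\nu$, where $\mathcal J_0$ is the Bessel function. The stroboscopic condensate momentum is then $q_c=\pi-2\nu$. It covers the entire zone for $|\nu|\le\pi/2$.

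With this sinusoidal force, the laboratory momentum oscillates about $\pi$ within each period. Shifting its time average requires an asymmetric force, of the kind used by Struck *et al.* to realise Peierls phases [18].

## V. Conclusions

We have proved that a melting band insulator in the Hubbard chain builds up η-pair order for any nonzero interaction, repulsive or attractive. Only boundedly many fermions unpair, and charge spreads diffusively up to logarithms. A single orbital holds a number of pairs proportional to $N$, again up to logarithms. This excludes both a quasicondensate exponent $p<1$ and an asymptotic spreading exponent of $3/5$ for the Hubbard chain.

Two questions remain open. We have not optimized the logarithms, and we do not show that $\lambda_0/N$ stays bounded away from zero. Our momentum control also uses a Peierls phase at high frequency. It does not cover the drive-induced anisotropy $0<\Delta<1$ of Ref. [4], which breaks the η-symmetry on which our proof rests.

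## Appendix A: Lax operator

The auxiliary system consists of a fermionic orbital $f$ and a spin $\mathbf J$ of dimension $D=2J+1$. For any orbital $y$, either a lattice site or $f$, define

$$K_y=(4\,\mathbf J\cdot\boldsymbol\eta_y+1-s_y)/D,\qquad \Pi_y=1-2s_y .$$

The operator $K_y$ vanishes when $y$ is singly occupied. Otherwise it equals $\pm1$ when $\mathbf J+\boldsymbol\eta_y$ has spin $J\pm\frac12$.

The Lax operator is

$$\mathcal L_x=XB_x,\qquad B_x=e^{i\theta k_{xf}},\qquad X=e^{a(K_f-1)},\qquad a=-\kappa-\tfrac{i\pi}2 ,$$

with $\kappa>0$. Writing $C=\cos\theta$ and $S=\sin\theta$, we choose $\theta\in(0,\pi)$ so that

$$DUC=2S^2\cosh\kappa .\tag{A1}$$

A solution exists for every $U\ne0$ by continuity. Note that $B_x$ is unitary, while $X$ is normal with eigenvalues $1$, $ie^\kappa$ and $-e^{2\kappa}$. Thus $\mathcal L_x$ never decreases a norm.

Define

$$H_x=H+(C-1)k_{x,x+1}+Sk_{xf}+SXk_{x+1,f}X^{-1}+h_f,$$

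$$h_f=-4U\cot^2\theta\;\mathbf J\cdot\boldsymbol\eta_f+\tfrac U4(1-2\cot^2\theta)\,\Pi_f .$$

We claim that

$$\mathcal L_xH_{x-1}=H_x\mathcal L_x .\tag{A2}$$

By Eq. (5), conjugation with $B_x$ sends $c_x\to Cc_x-Sf$ and $f\to Cf+Sc_x$. Conjugation with $\mathcal L_x$ therefore acts as

$$Ck_{x-1,x}+Sk_{x-1,f}\to k_{x-1,x},\qquad k_{x,x+1}\to Ck_{x,x+1}+SXk_{x+1,f}X^{-1}.$$

This accounts for all terms coupling $x$ or $f$ to other sites.

The operator $k=k_{xf}$ connects $K_f=0$ only with $K_f=\pm1$. Hence

$$X^{\pm1}kX^{\mp1}=i\sinh\kappa\;k\pm i\cosh\kappa\,[k,K_f].$$

Using $[B_x,k]=[X,h_f]=0$ and Eq. (A1), the remaining terms of Eq. (A2) reduce to

$$B_xE_+B_x^{-1}=E_-,\qquad E_\pm=h_f+\frac U4\Pi_x\pm\frac{DUC}{2S}\,i[k,K_f].\tag{A3}$$

To verify this, note that $\eta^z=\frac14\sum_\sigma[c_\sigma^\dagger,c_\sigma]$ and $\Pi=\prod_\sigma[c^\dagger_\sigma,c_\sigma]$. Evaluated on the orbital $\alpha c_x+\beta f$, the operators $\mathbf J\cdot\boldsymbol\eta$ and $\Pi$ are thus homogeneous polynomials in real $\alpha,\beta$, of degrees two and four. We represent them by $(\alpha\mathsf x+\beta\mathsf f)^2$ and $(\alpha\mathsf x+\beta\mathsf f)^4$, where $\mathsf x$ and $\mathsf f$ are commuting variables, and extend linearly. Conjugation with $B_x$ then acts as the rotation of $(\mathsf x,\mathsf f)$.

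Put $\mathsf f_\pm=C\mathsf f\pm S\mathsf x$. The quadratic part of $E_\pm$ is $-4UC\,\mathsf f\,\mathsf f_\mp/S^2$. Its quartic part is

$$\frac U4\left[\mathsf x^4\pm\frac{4C}S\mathsf x\mathsf f^3+\Big(1-\frac{2C^2}{S^2}\Big)\mathsf f^4\right]=\frac U{4S^4}\left[\mathsf f^4-4C\mathsf f^3\mathsf f_\mp+6C^2\mathsf f^2\mathsf f_\mp^2-4C\mathsf f\,\mathsf f_\mp^3+\mathsf f_\mp^4\right].$$

Both parts are symmetric in $\mathsf f$ and $\mathsf f_\mp$. The rotation sends $(\mathsf f_-,\mathsf f)$ to $(\mathsf f,\mathsf f_+)$, which proves Eq. (A3).

## Appendix B: Bound on misaligned pseudospins

We take $\kappa=1/(8D)$ and $D=\max(4r,D_0)$, with $D_0$ a large integer depending on $U$. Equation (A1) gives $|C|\le3/(D|U|)$, so we may assume $C^2\le1/(18D)$.

Let $\Uparrow$ be the auxiliary state with $J^z=J$ and $f$ doubly occupied. Set

$$V_M=\mathcal L_M\cdots\mathcal L_{-M},\qquad \Xi_M(\tau)=V_M(\Uparrow\otimes\,\psi(\tau)).$$

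We show that the norm of $\Xi_M$ is conserved as $M\to\infty$, that its square is initially at most $4D$, and that it controls $\mathcal Q_r$.

### 1. Conservation

Equation (A2) gives $V_MH_{-M-1}=H_MV_M$. On $\Uparrow$, with the sites $-M-1$ and $-M$ full, $H_{-M-1}-H$ acts as a real scalar.

The anti-Hermitian part of $H_M$ is $iS\sinh\kappa\;k_{M+1,f}$. It changes the occupation of site $M+1$, on which $V_M$ does not act.

Since $\|V_M\|^2\lesssim e^{M/D}$, Eq. (6) yields

$$\Big|\frac d{d\tau}\|\Xi_M\|^2\Big|\lesssim e^{M/D}e^{(v\tau-M)/2}.$$

This tends to zero as $M\to\infty$, uniformly on bounded time intervals.

### 2. Initial norm

At $\tau=0$, the operators $\mathcal L_x$ with $x\le0$ act trivially, and all later sites are empty. Let $p=J^z+J\in\{0,\dots,D-1\}$, and define

$$\Lambda=\frac{2^{n_f}D}{D-p},\qquad\tilde\Lambda=\frac{(1+C^2)^{n_f}D}{D-p}.$$

When $B_x$ acts with site $x$ empty, each fermion in $f$ stays there with probability $C^2$. The expectation of $\Lambda$ afterwards thus equals that of $\tilde\Lambda$ before. We claim that $X^\dagger\tilde\Lambda X\le\Lambda$.

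For $n_f=1$, this is the inequality $e^{2\kappa}(1+C^2)\le2$. On the two states of extremal $J^z+\eta_f^z$ it holds because $X=1$.

The other states form blocks spanned by $|p,n_f=0\rangle$ and $|p-1,n_f=2\rangle$, with $1\le p\le D-1$. In such a block, $X=1-(1+z)|-\rangle\langle-|$, where $z=e^{2\kappa}$ and

$$|-\rangle=\sqrt{p/D}\,|p,0\rangle-\sqrt{1-p/D}\,|p-1,2\rangle .$$

In units of $D/(D-p)$, we have $\Lambda\ge\operatorname{diag}(1,2)$ and $\tilde\Lambda\le\operatorname{diag}(1,1-\epsilon)$, with $\epsilon=1/[3(D-p)]$. The second bound follows from $1/(D-p+1)-3C^2\ge\epsilon$.

Consider a vector with overlaps $u$ with $|-\rangle$ and $\beta$ with $|p-1,2\rangle$. Its expectation of $X^\dagger\tilde\Lambda X-\Lambda$ is at most

$$(z^2-1)|u|^2-\epsilon\left|\beta+(1+z)\sqrt{1-p/D}\,u\right|^2-|\beta|^2\le\Big(z^2-1-\frac2{3D}\Big)|u|^2\le0 .$$

Here we used $|\beta+b|^2\ge|b|^2/2-|\beta|^2$ and $z^2=e^{1/(2D)}$.

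The expectation of $\Lambda$ therefore never increases under $B_xX$. It starts at $4D$ in the state $\Uparrow=X\!\Uparrow$. Since $\tilde\Lambda\ge1$, we obtain $\|\Xi_M(0)\|^2\le4D$.

### 3. Growth of the norm at defects

Let $Z_y$ project onto $K_y\ne1$. For two orbitals $y,y'$, let $\mathcal P_{yy'}$ project onto spin $J+1$ of $\mathbf J+\boldsymbol\eta_y+\boldsymbol\eta_{y'}$. Then

$$1-P_{yy'}\le1-\mathcal P_{yy'}\le2(Z_y+Z_{y'}).\tag{B1}$$

The first inequality holds because spin $J+1$ requires a triplet. The second is immediate if either orbital is singly occupied. Otherwise it follows from the first together with

$$D(Z_y+Z_{y'})+2(1-P_{yy'})=(J+1)(J+2)-(\mathbf J+\boldsymbol\eta_y+\boldsymbol\eta_{y'})^2\ge(D+1)(1-\mathcal P_{yy'}).$$

Consider a block of sites $1,\dots,b$, with $b\le D$. For an arbitrary vector $\xi_0$, put $\xi_x=\mathcal L_x\xi_{x-1}$ and $\varepsilon_x=\|Z_fB_x\xi_{x-1}\|$. Since $X^\dagger X\ge1+2\kappa Z_f$,

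$$\|\xi_b\|^2\ge\|\xi_0\|^2+2\kappa\sum_x\varepsilon_x^2 .\tag{B2}$$

At $\theta=\pi/2$, the operator $B_y$ exchanges $Z_f$ and $Z_y$. For the actual angle, therefore,

$$\|Z_y\xi_{y-1}\|\le\varepsilon_y+|\theta-\pi/2|\,\|k_{yf}\xi_{y-1}\| .$$

Because $k_{yf}P_{yf}=0$, Eq. (B1) bounds the last norm by a constant times $\|Z_y\xi_{y-1}\|+\|Z_f\xi_{y-1}\|$. Also, $\|Z_f\xi_{y-1}\|\le e^{2\kappa}\varepsilon_{y-1}$ for $y\ge2$. Since $|\theta-\pi/2|$ is small, we obtain

$$\|Z_y\xi_{y-1}\|\lesssim\varepsilon_y+\varepsilon_{y-1}.\tag{B3}$$

We next transport this bound to the start of the block. For $x<y$, the projector $Z_y$ commutes with $B_x$. Its commutator with $X$ is a bounded multiple of

$$[K_f,K_y]=16i\,\mathbf J\cdot(\boldsymbol\eta_f\times\boldsymbol\eta_y)/D^2 .$$

This has norm $O(1/D)$ and annihilates the range of $\mathcal P_{fy}$. Equation (B1) and $\|X^{-1}\|\le1$ then give

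$$\|Z_y\xi_{x-1}\|\le\|Z_y\xi_x\|+O(1/D)\left(\|Z_y\xi_{x-1}\|+\varepsilon_x\right).$$

We iterate this at most $D$ times and use Eq. (B3), which yields

$$\|Z_y\xi_1\|\lesssim\varepsilon_y+\varepsilon_{y-1}+D^{-1}\sum_x\varepsilon_x .$$

Squaring and summing gives $\sum_{y=2}^b\|Z_y\xi_1\|^2\lesssim\sum_x\varepsilon_x^2$.

Let $\mathcal G$ be a sum of projectors $Q$ over disjoint triples within $\{2,\dots,b\}$. For a triple $(y,y',y'')$, we have $Q\lesssim(1-P_{yy'})+(1-P_{y'y''})$, since both sides have the same kernel. Equation (B1) then gives $\mathcal G\lesssim\sum_{y\ge2}Z_y$. Because $\mathcal G$ commutes with the norm-increasing operator $\mathcal L_1$,

$$\langle\xi_0|\mathcal G|\xi_0\rangle\le\langle\xi_1|\mathcal G|\xi_1\rangle\lesssim\sum_x\varepsilon_x^2 .$$

Combining this with Eq. (B2) and $0\le\mathcal G\le D$, the block product $V=\mathcal L_b\cdots\mathcal L_1$ satisfies

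$$V^\dagger V\ge1+2\gamma\mathcal G/D\ge e^{\gamma\mathcal G/D}.\tag{B4}$$

### 4. Completion of the proof

The triples in one class of Sec. III A fit into consecutive blocks of $4r$ sites, with the first $r$ sites of each block unused. The operator $\mathcal G$ of a block commutes with every $\mathcal L_x$ outside that block.

We can therefore apply Eq. (B4) successively, from the last block to the first. This gives $V_M^\dagger V_M\ge\exp(\gamma\sum\mathcal G/D)$, where the sum runs over the blocks inside $[-M,M]$.

Letting $M\to\infty$ and using the first two steps, we find $\langle e^{\gamma\mathcal Q_r/D}\rangle\le4D$. Since $D\lesssim r$, this is Eq. (7).

## Appendix C: Current identities

Write $k_x=k_{x,x+1}$ and $H_U=-\frac U2\sum_xs_x$. Let $\boldsymbol\eta(c,c')$ be the symmetric bilinear form with $\boldsymbol\eta(c_x,c_x)=\boldsymbol\eta_x$. Equation (5) gives $\mathbf j_x=2\boldsymbol\eta(c_x,c_{x+1})$, and hence

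$$i[k_x,\mathbf j_x]=2(\boldsymbol\eta_x-\boldsymbol\eta_{x+1}),\qquad[k_{x+1},\mathbf j_x]+[k_x,\mathbf j_{x+1}]=0 .\tag{C1}$$

Split $\mathbf j_x$ into parts $\mathbf j_x^{(+)}$, $\mathbf j_x^{(0)}$ and $\mathbf j_x^{(-)}$, which change the number of singly occupied sites by $2$, $0$ and $-2$. With $\mathbf m_x=i(\mathbf j^{(-)}_x-\mathbf j^{(+)}_x)$,

$$i[H_U,\mathbf j_x]=U\mathbf m_x,\qquad i[H_U,\mathbf m_x]=-U(\mathbf j_x-\mathbf j_x^{(0)}).\tag{C2}$$

For $P=P_{x,x+1}$ we have $k_xP=\mathbf j_x^{(0)}P=0$ and $\mathbf m_xP=-i\mathbf j_xP$. Equations (10) and (C1) then give

$$i[k_x,\mathbf m_x]P=-4\boldsymbol\chi_{x,x+1}P,\qquad i[k_x,\boldsymbol\chi_{x,x+1}]P=\mathbf m_xP.\tag{C3}$$

Computing $i[H,\mathbf m(I)]$ for $\mathbf m(I)=\sum_{x\in I}\mathbf m_x$ now yields Eq. (9), with

$$\mathbf O_x=\mathbf j_x^{(0)}+U^{-1}\left(i[k_x,\mathbf m_x]+4\boldsymbol\chi_{x,x+1}+i[k_{x+1},\mathbf m_x]+i[k_x,\mathbf m_{x+1}]\right).$$

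The Cartesian components of $\mathbf O_x$ are Hermitian, and they annihilate η-spin $3/2$. For the first two terms in the bracket this is Eq. (C3). For the last two it follows from $\mathbf m_xP=-i\mathbf j_xP$ and the second identity in Eq. (C1). Thus $\mathbf O_x=Q_{x,1}\mathbf O_xQ_{x,1}$, as required.

The second identity in Eq. (C3) also holds without $P$. Both sides are Hermitian η-vectors that only connect states having no singly occupied site to states having two. The latter are η-singlets, and a vector operator has no matrix elements between singlets. Both sides are therefore determined by their action on the triplet.

Finally, truncate the Yangian generator [15] to $[-M,M]$:

$$\mathcal Y=\sum_{x<y}\chi^z_{xy}-\frac1U\sum_xj^z_x .$$

The interaction commutes with every $\boldsymbol\chi_{xy}$. An interior $k_x$ commutes with $\boldsymbol\eta_x+\boldsymbol\eta_{x+1}$, so in the first sum it acts only on $\chi^z_{x,x+1}$ and produces $m^z_x$. This cancels against the first identity in Eq. (C2). By Eq. (C1),

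$$i[H,\mathcal Y]=-\frac2U\left(\eta^z_{-M}-\eta^z_M\right)+\text{boundary terms}.$$

There are $O(M)$ boundary terms, each of which changes the occupation of a site at an end of the interval. Their total expectation vanishes as $M\to\infty$ by Eq. (6), while $\langle\eta^z_{-M}-\eta^z_M\rangle\to1$.

Since $\langle\mathcal Y\rangle=0$ initially and $\langle\chi^z_{xy}\rangle=-\operatorname{Im}\rho_{xy}$, integration over time gives Eq. (14).
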